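\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hX}{\hat{X}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Burniat-type surfaces with $p_g=0$, $K^2=3$]{Burniat-type surfaces with $p_g=0$, $K^2=3$ and the Weil pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

It is an old problem to decide which groups are fundamental groups of minimal surfaces of general type with $p_g=0$ and given $K^2$ (see \cite{survey}). Some of the earliest examples are due to Burniat \cite{burniat}. Inoue \cite{inoue} presented them as quotients of hypersurfaces in a product of three elliptic curves, and Bauer and Catanese \cite{BC} obtained surfaces with $K^2=3$ by dividing such a hypersurface by a larger group. We give a short proof, by hand, of the main theorem of \cite{BC}, and we correct one of its cases.

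Let us recall the construction. For $i=1,2,3$ take a smooth curve
$$
E_i:\quad x_1^2+x_2^2+x_3^2=0,\qquad x_0^2=a_{i1}x_1^2+a_{i2}x_2^2+a_{i3}x_3^2
$$
in $\PP^3$, with the function $f_i=s_i/t_i:=(x_1+\ii\,x_2)/x_3$ of degree two. Put
$$
T:=E_1\times E_2\times E_3,\qquad \hX:=\{s_1s_2s_3=t_1t_2t_3\}\subset T .
$$
Let $\sigma_j$ be the change of sign of $x_j$. The surface $\hX$ is preserved by the group $G_0\cong(\ZZ/2\ZZ)^6$ generated by $\sigma_0$ acting on any one factor, $\sigma_3$ acting on any two factors, and $\sigma_1$ acting on all three.

\begin{definition}\label{def}
A subgroup $G\le G_0$ of order $16$ acts \emph{1-almost freely} if just one element $g_0\neq 1$ of $G$ has fixed points on $\hX$, and the fixed points of $g_0$ are isolated in $T$. In this case we call the minimal resolution $S$ of $X:=\hX/G$ a \emph{4-nodal Burniat type surface}.
\end{definition}

These are the groups classified in \cite{BC}. The words ``in $T$'' do not appear in the definition given there, but the classification imposes this condition, and Remark \ref{wider} shows that it is necessary.

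The theorem of \cite{BC} says that $S$ is minimal of general type, that $K_S^2=3$ and $p_g(S)=0$, and that $\pi_1(S)$ is one of three groups of order $16$. We prove the following sharper form, where $\HH_8$ is the quaternion group.

\begin{theo}\label{main}
Every 4-nodal Burniat type surface $S$ is minimal and of general type, has $K_S^2=3$ and $p_g(S)=0$, and satisfies either
\begin{itemize}
\item[i)] $\pi_1(S)\cong(\ZZ/2\ZZ)^2\times\ZZ/4\ZZ$, or
\item[ii)] $\pi_1(S)\cong\HH_8\times\ZZ/2\ZZ$.
\end{itemize}
Both cases occur.
\end{theo}

Thus the third group listed in \cite{BC}, namely $SmallGroup(16,13)$, does not occur. The family to which it is assigned there coincides with the family of case ii). Remark \ref{correction} checks this by a change of coordinates, independently of our computation of $\pi_1$.

The proof in \cite{BC} tabulates the elements of $G_0$ with fixed points, finds the groups $G$ by a MAGMA search, and lists the fixed points for each family. It then uses MAGMA again to identify three finitely presented groups. The sequel \cite{BCF}, on free actions, also relies on MAGMA.

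We keep Inoue's uniformization. From \cite{burniat1} and \cite{BC} we also keep the idea of computing $\pi_1$ with the theorems of Lefschetz and Armstrong. The enumerations are replaced by two observations. First, the fixed points of $g_0$ on $\hX$ form a coset of a hyperplane in $T[2]$, which is given by the Weil pairing. Second, $G$ must contain the involution $z\mapsto -z$. It follows that $\pi_1(S)$ is the product of $\ZZ/2\ZZ$ and a group of order $8$, and we recognize the latter by counting its elements of order $4$. No list of the groups $G$ is needed, and no result of \cite{BC} is used.

\section{Diagonal quadrics in Inoue's coordinates}

We first look at a single factor $E$ and drop the index $i$. The $\sigma_j$ are distinct commuting involutions of $E$, each with fixed points. If the origin is a fixed point of $\sigma_0$, then $\sigma_j(z)=c_j-z$, where $c_0=0$ and $c_1,c_2,c_3$ are the three points of order two. Write $E=\CC/\langle 1,\tau\rangle$ in such a way that $c_3=\frac12$ and $c_1=\frac\tau2$. The identities $f\sigma_0=f$, $f\sigma_3=-f$, $f\sigma_1=1/f$ give
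\begin{equation}\label{leg}
f(-z)=f(z),\qquad f(z+\tfrac12)=-f(z),\qquad f(z+\tfrac\tau2)=1/f(z).
\end{equation}
So $f$ is a multiple of the Legendre function used in \cite{inoue}. Its fibres are the sets $\{z,-z\}$, and it ramifies exactly at $E[2]$.

We write the Weil pairing on $E[2]$ additively: $\langle u,c\rangle\in\FF_2$ equals $1$ if $u$ and $c$ are nonzero and distinct, and $0$ otherwise.

\begin{lemma}\label{curve}
The values of $f$ on $E[2]$ lie in $\CC^*$. If $2p=c$ has order two, then $f(p)$ belongs to the pair
$$
\{0,\infty\},\quad \{\pm1\},\quad \{\pm\ii\}\qquad\text{for}\qquad c=\tfrac12,\quad \tfrac\tau2,\quad \tfrac{1+\tau}2
$$
respectively. For $u\in E[2]$, the value $f(p+u)$ is the other member of the pair if $\langle u,c\rangle=1$, and is $f(p)$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{leg}, the three translations of order two act on the values of $f$ as $x\mapsto -x,\ 1/x,\ -1/x$. Each of these maps has the corresponding pair as its fixed set, and switches the members of the other two pairs. Since $f(p+c)=f(-p)=f(p)$, this proves the last two claims. If $f(z)\in\{0,\infty\}$, then $f(z+\frac12)=f(z)$. Hence $z+\frac12=-z$, and $z\notin E[2]$.
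\end{proof}

We return to $T=\CC^3/\Lambda$. The group $T[2]$ carries the nondegenerate pairing $\langle u,w\rangle:=\sum_i\langle u_i,w_i\rangle$. Put
$$
k_1=(0,\tfrac12,\tfrac12),\quad k_2=(\tfrac12,0,\tfrac12),\quad k_3=(\tfrac12,\tfrac12,0),\quad
\theta=(\tfrac{\tau_1}2,\tfrac{\tau_2}2,\tfrac{\tau_3}2).
$$
These points generate a subgroup $V\le T[2]$ of order $8$, and
\begin{equation}\label{V}
\langle V,V\rangle=0,\qquad \{w\in V\mid w_i=0\}=\{0,k_i\}.
\end{equation}
In the new coordinates $G_0=D\times V$ with $D:=\{\pm1\}^3$, and $(\epsilon,w)$ acts by $z\mapsto\epsilon z+w$. We call $\epsilon$ its \emph{linear part}. We set
$$
\delta_1=(1,-1,-1),\quad \delta_2=(-1,1,-1),\quad \delta_3=(-1,-1,1),\quad \iota=(-1,0)\in G_0,
$$
where $-1$ stands for $(-1,-1,-1)$.

The divisor $\hX$ has multidegree $(2,2,2)$. Hence it is ample, and $\hX^3=48$.

\begin{lemma}\label{smooth}
The singular points of $\hX$ lie in $T[2]$.
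\end{lemma}

\begin{proof}
Let $p\in\hX$. If all $f_i(p_i)$ lie in $\CC^*$, the local equation is $f_1f_2f_3=1$, and $p$ is singular only if each $f_i$ ramifies at $p_i$. Otherwise one $f_i$ vanishes and another has a pole, say $f_1(p_1)=0$ and $f_2(p_2)=\infty$. By Lemma \ref{curve}, $f_1$ and $1/f_2$ are local coordinates on $E_1$ and $E_2$. So the equation $s_3f_1=t_3/f_2$ has a nonzero linear term at $p$.
\end{proof}

\section{Fixed points on $\hX$}

\begin{prop}\label{fix}
Let $g=(\epsilon,w)$ be a nontrivial element of $G_0$.
\begin{itemize}
\item[1)] If $\epsilon\ne-1$, then $g$ has a fixed point on $\hX$ if and only if $w_i=0$ for every $i$ with $\epsilon_i=1$. In that case no fixed point of $g$ is isolated in $T$.
\item[2)] If $\epsilon=-1$ and $w\neq0$, then the fixed points of $g$ on $\hX$ form a coset of $w^\perp\subset T[2]$. In particular there are $32$ of them.
\end{itemize}
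\end{prop}

\begin{proof}
1) The condition says that $g$ has a fixed point on $T$. The fixed locus is then a union of curves or surfaces, so it meets the ample divisor $\hX$.

2) The fixed points on $T$ are the solutions of $2p=w$, and they form a coset of $T[2]$. We apply Lemma \ref{curve} to such a point $p$.

If $w=k_1$, then $f_1(p_1)\in\CC^*$ and $f_2(p_2),f_3(p_3)\in\{0,\infty\}$. Thus $p\in\hX$ exactly when $f_2(p_2)\ne f_3(p_3)$. The cases $w=k_2,k_3$ are symmetric. If $w\in\theta+\{0,k_1,k_2,k_3\}$, then an even number of the $f_i(p_i)$ are $\pm\ii$ and the others are $\pm1$. Their product is $\pm1$, and $p\in\hX$ exactly when it is $1$.

In both cases the condition for $p\in\hX$ is reversed whenever one value $f_i(p_i)$, with $w_i\ne0$, is switched within its pair. Adding $u\in T[2]$ to $p$ makes one such switch for each $i$ with $\langle u_i,w_i\rangle=1$. So exactly one of $p$, $p+u$ lies on $\hX$ if $\langle u,w\rangle=1$, and both or neither do if $\langle u,w\rangle=0$.
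\end{proof}

\begin{rem}
Although we shall not need it, the same method gives the first theorem of \cite{BC}, that primary Burniat type surfaces are primary Burniat surfaces. Here $G\le D\times\{0,k_1,k_2,k_3\}$ has order $8$ and acts freely on $\hX_\lambda:=\{s_1s_2s_3=\lambda t_1t_2t_3\}$, with $\lambda\neq0$. Part 1) above holds for $\hX_\lambda$, and each $(-1,k_i)$ has fixed points on $\hX_\lambda$.

Having index $4$, the group $G$ meets $D$ nontrivially, so $\iota\in G$ by 1). Then no translation $k_i$ lies in $G$, and $G$ maps bijectively to $D$. Its elements $(\delta_i,w^i)$ satisfy $w^1+w^2+w^3=0$ and $w^i\notin\{0,k_i\}$. Hence $(w^1,w^2,w^3)$ is $(k_3,k_1,k_2)$ or $(k_2,k_3,k_1)$. Up to exchanging two factors, $G$ is therefore Inoue's group, whose free quotients are the primary Burniat surfaces (\cite{inoue}, \cite[Section 2]{burniat1}).
\end{rem}

\section{4-Nodal Burniat type surfaces and their fundamental groups}

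\begin{prop}\label{structure}
Let $G$ act 1-almost freely. Then $\hX$ is smooth, $g_0=(-1,v)$ with $v\neq0$, and
$$
G=\langle g_0\rangle\times\langle\iota\rangle\times\{1,h_1,h_2,h_3\},
$$
where $h_i=(\delta_i,w^i)$ and the $i$-th coordinate of $w^i$ satisfies $w^i_i\notin\{0,v_i\}$.
\end{prop}

\begin{proof}
Since its fixed points are isolated, $g_0$ has the form $(-1,v)$. The kernel $W:=G\cap V$ of $G\to D$ has order at least $16/8=2$. The elements of the coset $g_0W$ have linear part $-1$, and all of them except $g_0$ act freely on $\hX$. By Proposition \ref{fix}, only $\iota$ can do so. Hence $g_0W=\{g_0,\iota\}$, so that $v\ne0$, $W=\{0,v\}$, and $G\to D$ is onto. As $\iota$ acts freely, $\hX$ misses $T[2]$, and is smooth by Lemma \ref{smooth}.

Choose $h_1,h_2\in G$ with linear parts $\delta_1,\delta_2$, and put $h_3=h_1h_2$. This gives the decomposition of $G$. Both $(\delta_i,w^i)$ and $(\delta_i,w^i+v)$ act freely on $\hX$, so $w^i_i\notin\{0,v_i\}$ by Proposition \ref{fix}.
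\end{proof}

The next proposition recovers the $14$ groups found in \cite{BC}. We use it only to know that both cases of Theorem \ref{main} occur.

\begin{prop}\label{exist}
Assume that $\hX\cap T[2]=\emptyset$, as is the case for general $a_{ij}$. Then for each of the seven nonzero $v\in V$ there are exactly two groups acting 1-almost freely with $g_0=(-1,v)$.
\end{prop}

\begin{proof}
The branch points of $f_i$ are cut out on the conic $\sum_j x_j^2=0$ by $\sum_j a_{ij}x_j^2=0$. This linear system has no base points, so for general $a_{ij}$ the product $f_1f_2f_3$ avoids the value $1$ on $T[2]$.

By Proposition \ref{fix} and \eqref{V}, every group of the form in Proposition \ref{structure} now acts 1-almost freely. For given $v$, these groups correspond to triples of classes $\bar w^i\in V/\langle v\rangle\cong\FF_2^2$ with sum zero and $\bar w^i\notin\{0,\bar k_i\}$. Such a triple is an ordering of the three nonzero classes. If $v$ is none of the $k_i$, then $(\bar k_1,\bar k_2,\bar k_3)$ is also such an ordering, and it has two derangements. If, say, $v=k_1$, then $\bar k_1=0$ and $\bar k_2=\bar k_3\neq0$. This forces $\bar w^1=\bar k_2$ and again leaves two choices.
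\end{proof}

We use two classical results.
\begin{itemize}
\item (Lefschetz) The inclusion of a smooth ample divisor in a smooth projective threefold induces an isomorphism of fundamental groups.
\item (Armstrong \cite{armstrong}) Let $\Gamma$ be a discontinuous group of homeomorphisms of a path connected, simply connected, locally compact metric space $Z$. Let $N$ be the normal subgroup generated by the elements with a fixed point. Then $\pi_1(Z/\Gamma)\cong\Gamma/N$.
\end{itemize}

Together with Proposition \ref{exist}, the following statement proves Theorem \ref{main}.

\begin{theo}\label{precise}
Let $G$ act 1-almost freely, with $g_0=(-1,v)$. Then $X$ has four nodes, and $S$ is minimal of general type with $K_S^2=3$ and $p_g(S)=0$. Moreover
\begin{itemize}
\item[i)] $\pi_1(S)\cong(\ZZ/2\ZZ)^2\times\ZZ/4\ZZ$ if $v\in\{k_1,k_2,k_3\}$;
\item[ii)] $\pi_1(S)\cong\HH_8\times\ZZ/2\ZZ$ otherwise.
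\end{itemize}
\end{theo}

\begin{proof}
\emph{Step 1: the invariants.} The $32$ fixed points of $g_0$ on the smooth surface $\hX$ fall into four $G$-orbits of length $8$, and $g_0$ has differential $-1$ at each of them. So $X$ has four nodes, and $\hX\to X$ is unramified away from them. Thus $K_X$ pulls back to the ample class $K_{\hX}=\hX|_{\hX}$. It follows that $S$ is minimal of general type with $K_S^2=48/16=3$.

Since $T$ has trivial tangent bundle, $c_2(\hX)=\hX^3=48$. Hence
$$
e(S)=\frac{48-32}{16}+4\cdot2=9,\qquad \chi(\mathcal O_S)=\frac{3+9}{12}=1 .
$$
We show next that $\pi_1(S)$ is finite, which gives $q(S)=0$ and so $p_g(S)=0$.

\smallskip
\emph{Step 2: the order of $\pi_1(S)$.} Resolving nodes does not change the fundamental group, so $\pi_1(S)=\pi_1(X)$. By Lefschetz, the preimage $\tilde X\subset\CC^3$ of $\hX$ is connected and simply connected. Let $\Gamma\supset\Lambda$ be the group of all lifts of elements of $G$ to $\CC^3$. Then $X=\tilde X/\Gamma$, and $\pi_1(S)=\Gamma/N$ with $N$ as in Armstrong's theorem. Consider the sublattice of index two
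$$
\Lambda':=\{\lambda\in\Lambda\mid\langle\lambda/2,v\rangle=0\}.
$$

A nontrivial element of $\Gamma$ with a fixed point on $\tilde X$ must lift $g_0$. So these elements are exactly the reflections $z\mapsto 2y-z$, where $y\in\tilde X$ lies over a fixed point of $g_0$. By Proposition \ref{fix}, the points $y$ form a coset of $\frac12\Lambda'$. The reflections therefore form a coset $\Lambda'\rho$, and they generate $N=\Lambda'\cup\Lambda'\rho$. We obtain an exact sequence
$$
1\longrightarrow\Lambda/\Lambda'\longrightarrow\pi_1(S)\longrightarrow G/\langle g_0\rangle\longrightarrow1 ,
$$
so $\pi_1(S)$ has order $16$.

\smallskip
\emph{Step 3: a direct factor.} Since $\iota\in G$, the involution $-\id$ of $\CC^3$ lies in $\Gamma$. Let $\gamma(z)=\epsilon z+\tilde w$ be a lift of $(\epsilon,w)\in G$. Conjugation by $-\id$ changes $\gamma$ by the translation $-2\tilde w$, and this lies in $\Lambda'$ because $\langle w,v\rangle=0$ by \eqref{V}. So $-\id$ is central in $\pi_1(S)$.

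By Proposition \ref{structure}, $G/\langle g_0\rangle\cong\langle\iota\rangle\times\{1,h_1,h_2,h_3\}$. Let $H\le\pi_1(S)$ be the preimage of the second factor. It has order $8$ and does not contain $-\id$, whence
$$
\pi_1(S)\cong H\times\ZZ/2\ZZ .
$$

\smallskip
\emph{Step 4: the group $H$.} The six elements of $H$ outside $\Lambda/\Lambda'$ are represented by lifts $\gamma(z)=\delta_iz+\tilde w$ of the $h_i$, two for each $i$. The square of $\gamma$ is the translation by $\delta_i\tilde w+\tilde w$, which has $2\tilde w_i$ in position $i$ and zeros elsewhere. So $\gamma$ has order $4$ in $H$ if $\langle w^i_i,v_i\rangle=1$, and order $2$ otherwise. As $w^i_i\notin\{0,v_i\}$, we have $\langle w^i_i,v_i\rangle=1$ exactly when $v_i\neq0$.

Hence $H$ has four elements of order $4$ if $v\in\{k_1,k_2,k_3\}$, and six otherwise. Among the groups of order $8$, only $\ZZ/2\ZZ\times\ZZ/4\ZZ$ has four such elements, and only $\HH_8$ has six.
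\end{proof}

\begin{rem}\label{correction}
In the notation of \cite[Section 4]{BC}, the groups $G_A,G_B,G_C$ fall under i), and $G_D,G_E,G_F,G_G$ fall under ii). The last three differ by permutations of the factors, and are assigned $SmallGroup(16,13)$ there. One can see directly that they yield the same surfaces as $G_D$. Indeed,
$$
G_D=\langle B,(-1,\theta)\rangle,\qquad G_E=\langle B,(-1,\theta+k_2)\rangle,
$$
where $B=\langle(-\delta_1,k_2),(-\delta_2,k_3),(-\delta_3,k_1)\rangle$. Replace the coordinates $(x_1,x_2)$ by $(-x_2,x_1)$ on $E_1$ and by $(x_2,-x_1)$ on $E_3$. This permutes the $a_{ij}$, multiplies $f_1,f_3$ by $\ii,-\ii$, and replaces $\tau_1,\tau_3$ by $\tau_1+1,\tau_3+1$. The equation of $\hX$ and the group $B$ are unchanged, while $G_E$ becomes $G_D$.

The discrepancy appears to come from a labelling in the MAGMA scripts of \cite{BC}. The generators \texttt{P.1} and \texttt{P.2} stand for $-z_1$ and $-z_1+\frac{\tau_1}2$. So \verb|(P.2*P.1)^2| is the period $\tau_1$ modulo $2\Lambda$, but it is used as the period $1$, and likewise on the other factors.
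\end{rem}

\begin{rem}\label{wider}
Suppose that in Definition \ref{def} we only ask that $g_0$ have finitely many fixed points on $\hX$. Then further groups are admitted, for instance
$$
G=\langle(\delta_1,0),\ (-\delta_2,k_1),\ (1,k_3),\ (1,\theta)\rangle,\qquad g_0=(\delta_1,0).
$$
Every such further group acts on one of the $E_i$ by translations. Its quotient thus maps onto an elliptic curve and has infinite fundamental group, so it cannot satisfy the conclusion of the theorem.

To see this, assume that the linear part of $g_0$ is not $-1$. Since $G\cap V\neq0$, Proposition \ref{fix} shows that no element of $G$ has linear part $-1$. Since $G$ has index $4$, it meets $D$ nontrivially, and hence $G\cap D=\langle g_0\rangle$. The elements $(-\delta_i,0)$ fix curves on $\hX$, so we may take $g_0=(\delta_1,0)$. Each $w\in V$ then occurs in two elements of $G$, of the form $(\epsilon,w)$ and $(\epsilon\delta_1,w)$. If $G$ did not act on $E_1$ by translations, its linear parts would be $1,\delta_1,\delta_2,\delta_3$. No $(\delta_j,k_j)$ lies in $G$, by Proposition \ref{fix}. So $G$ would contain $(1,k_2)$ and $(1,k_3)$, and hence $(\delta_1,k_1)$, a contradiction.
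\end{rem}

\end{document}
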